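\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[The Segal-Bargmann transform and Strichartz inequalities]{Sharp bounds on the Segal-Bargmann transform and Strichartz inequalities for $p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the $L^q$ norm of a function by a geometric mean of the $L^p$ norms of its fractional Fourier transforms, for $0<p<2\le q$ and $1/p+1/q>1$. The constant is sharp in every dimension, and the mean is taken against a Poisson kernel, which is the only possible choice. Beckner's Hausdorff-Young inequality is a limiting case. We also prove that Gaussians are the only extremizers of the scale-invariant Strichartz inequality with spatial exponent $3/2\le p<2$, in every dimension. Here the time exponent is negative. Finally we obtain dimension-independent bounds on the Segal-Bargmann transform of Gaussian $L^p$ functions, with the optimal dilation. The proofs treat the window of the transform as a complex variable.
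\end{abstract}

\maketitle

\section{Introduction}

Write $x^2=x\cdot x$ and $\rho(x)=(2\pi)^{-d/2}e^{-x^2/2}$. The \textbf{Segal-Bargmann transform}
\[
Sf(z)=\int_{\R^d}\rho(z-x)f(x)\,dx,\qquad z\in\C^d,
\]
acts on polynomials as $e^{\Delta/2}$. It takes $L^2(\rho)$ unitarily onto the space of entire functions $F$ for which
\[
\|F\|^2=\pi^{-d}\int_{\C^d}|F(z)|^2e^{-|z|^2}\,dz
\]
is finite \cite{B}. Hall \cite{H} studied the image of $L^p(\rho)$ by adapting the transform to the exponent $p$. His estimates capture the growth rates $e^{x^2/2(p-1)}$ and $e^{y^2/2}$ of $Sf(x+iy)$, but most of them depend on the dimension. His dimension-independent integral bound
\begin{equation}\label{nelson}
\|Sf(\sqrt{p-1}\,\cdot)\|\le\|f\|_{L^p(\rho)},\qquad 1<p\le2,
\end{equation}
comes from hypercontractivity \cite{N}. It is much weaker in the imaginary directions and it degenerates at $p=1$.

The norm $\|F\|$ is unchanged by the rotations $F(z)\mapsto F(e^{i\theta}z)$, whereas the $L^p$ norm of $S^{-1}F$ is not. Our purpose is to find sharp inequalities that take all of these rotations into account.

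The problem has a counterpart for Lebesgue measure. Let $g(x)=e^{-\pi x^2}$, and associate to $f\in L^2(\rho)$ the function
\begin{equation}\label{ground}
u(x)=f(2\sqrt\pi\,x)\,g(x)\in L^2(\R^d).
\end{equation}
Let $u_\theta$ be the function obtained when $Sf(z)$ is replaced by $Sf(e^{i\theta}z)$. This is the \textbf{fractional Fourier transform} of $u$. We have $u_{\theta+\pi}(x)=u_\theta(-x)$, and $u_{-\pi/2}$ is the Fourier transform $\hat u(y)=\int u(x)e^{-2\pi ix\cdot y}dx$. By the lens transform \cite{T},
\begin{equation}\label{lens}
|e^{it\Delta}u(x)|=(\cos\theta)^{d/2}|u_\theta(x\cos\theta)|,\qquad 4\pi t=-\tan\theta,\quad|\theta|<\pi/2 .
\end{equation}
An average of $L^p$ norms over rotations is therefore a space-time norm of a solution of the Schr\"odinger equation.

The central question about such norms is whether Gaussians are extremal in the Strichartz inequality. That is, one asks whether
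\begin{equation}\label{strich}
\int_\R\|e^{it\Delta}u\|_p^s\,dt\le\frac12\Big(\frac p2\Big)^{2/(2-p)}\|u\|_2^s,\qquad \frac2s+\frac dp=\frac d2 .
\end{equation}
This is known for $(p,d)=(6,1)$ and $(4,2)$ by Foschi \cite{Fo} and Hundertmark and Zharnitsky \cite{HZ}, and for $(4,1)$ by Carneiro \cite{Ca}. Those proofs require even integer exponents. The inequality was conjectured for $s=p$ in \cite{HZ} and for all admissible pairs in \cite{G}. Gon\c calves, Negro and Oliveira e Silva \cite{GNO} have shown that it fails for large $p$ when $d\le4$.

We prove (\ref{strich}) in every dimension for $3/2\le p<2$, and we find all cases of equality (Section 2.2). On this side of $p=2$ the exponent $s$ is negative, so the inequality limits how long a wave can stay localized. The conjecture for $p>2$ is not settled here.

For the whole range $0<p<2$ we prove a sharp inequality for geometric means (Section 2.1). It belongs to a two-parameter family which has Beckner's inequality \cite{Be} on its boundary. On returning to Gaussian measure, it shows that averaging over rotations improves the dilation in (\ref{nelson}) from $\sqrt{p-1}$ to $\sqrt{p/2}$ (Section 2.3).

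The method is as follows. Gaussian windows are parameterized by a point $\tau$ of the unit disc, and the windowed Fourier transform is holomorphic in $\tau$. The windows suited to $L^p$, one for each direction in phase space, fill out the circle $|\tau|=2/p-1$. Subharmonicity bounds the transform inside this circle by its values on the circle, and the Brascamp-Lieb inequality combines the different directions without loss. To reach (\ref{strich}) we match windows to directions by a transport map, whose cost is controlled by the Lebedev-Milin inequality.

Several ingredients come from earlier work. The idea of adapting the window to $p$ is from \cite{H}, and the use of Beckner's inequality inside a windowed transform is from Lieb \cite{L2}. Poisson averages of logarithms of norms occur in the interpolation of families of spaces \cite{CCRSW}. Our treatment of $p\le1$ uses a mixed-norm variant of the holomorphic hypercontractivity of Janson \cite{J} and Carlen \cite{C}. The closest uncertainty relations known to us involve finitely many directions: two directions with conjugate R\'enyi indices in \cite{BB}, and four directions with Shannon entropy in \cite{HLY}.

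\section{Statement of results}

We write $p'$ for the conjugate exponent and put
\[
\sigma_p=\frac2p-1,\qquad [u]_p=\frac{\|u\|_p}{\|g\|_p}=p^{d/2p}\|u\|_p\in[0,\infty].
\]
A \textbf{coherent state} is a function $e^{-\pi x^2+b\cdot x+c}$ with $b\in\C^d$ and $c\in\C$. In this notation Beckner's inequality reads $[\hat u]_{p'}\le[u]_p$ for $1\le p\le2$.

\subsection{Bounds on the rotations of $L^p$ functions}

Suppose that
\begin{equation}\label{range}
0<p<2\le q<\infty,\qquad \frac1p+\frac1q>1 .
\end{equation}
Then $\zeta_0=\sigma_q/\sigma_p$ lies in $(-1,0]$. Let $P$ be the Poisson measure
\[
dP(\theta)=\frac{1-\zeta_0^2}{|e^{2i\theta}-\zeta_0|^2}\,\frac{d\theta}\pi,\qquad 0\le\theta<\pi .
\]

\begin{theorem}\label{gm.thm}
Assume (\ref{range}). Then every nonzero $u\in L^2(\R^d)$ satisfies
\begin{equation}\label{gm}
[u]_q\le\exp\int_0^\pi\log[u_\theta]_p\,dP(\theta).
\end{equation}
Equality holds for coherent states. If $p>1$ and the right side is finite, it holds for no other function. No probability measure on $[0,\pi)$ other than $P$ makes (\ref{gm}) true for all $u$.
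\end{theorem}

For fixed $p>1$, the measure $P$ tends to the point mass at $\pi/2$ as $q\to p'$, which gives Beckner's inequality. At the other end, $q=2$, the measure is uniform. For comparison, the inequalities of H\"older and Beckner give the case $q=2$ only for $p\ge1$, and only with the extra factor $(2p^{-1/p}p'^{-1/p'})^{d/4}$, which grows exponentially with $d$.

The case $q=2$ is an uncertainty relation for the R\'enyi entropies $h_\alpha(m)=(1-\alpha)^{-1}\log\int m^\alpha$. It says that for each $0<\alpha<1$, coherent states minimize
\[
\frac1\pi\int_0^\pi h_\alpha(|u_\theta|^2)\,d\theta
\]
among unit vectors. Letting $p\to0$ gives a version of Hardy's theorem in which only the sizes of the level sets matter.

\begin{corollary}\label{hardy.cor}
Let $u\in L^2(\R^d)$. Suppose that for almost every $\theta$, the symmetric decreasing rearrangement of $|u_\theta|$ is at most $C(\theta)e^{-\pi a(\theta)x^2}$, where $\log C$ and $\log a$ are integrable on $[0,\pi)$. If $\int_0^\pi\log a\,d\theta>0$, then $u=0$.
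\end{corollary}

The example $u=g$ shows that the strict inequality is needed.

\subsection{Sharp Strichartz inequalities}

\begin{theorem}\label{strich.thm}
Let $d\ge1$, $3/2\le p<2$ and $s=\frac{4p}{d(p-2)}$. Then every nonzero $u\in L^2(\R^d)$ satisfies
\[
\int_\R\|e^{it\Delta}u\|_p^s\,dt\le\frac12\Big(\frac p2\Big)^{2/(2-p)}\|u\|_2^s,
\]
where $\infty^s=0$. Equality holds if and only if $u=e^{-ax^2+b\cdot x+c}$ with $a,c\in\C$, $\operatorname{Re}a>0$ and $b\in\C^d$.
\end{theorem}

Neither the constant nor the range of $p$ depends on $d$. By (\ref{lens}), the theorem says that the power mean of $[u_\theta]_p$ of order $s<0$ is at least $[u]_2$. It is thus stronger than the case $q=2$ of Theorem \ref{gm.thm}. It is also invariant under dilations and time translations, which (\ref{gm}) is not.

\subsection{Dimension-independent bounds for Gaussian measure}

\begin{theorem}\label{gauss.thm}
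Assume (\ref{range}). Then every nonzero polynomial $F$ on $\C^d$ satisfies
\[
\big\|S^{-1}[F(\sqrt{p/q}\,\cdot)]\big\|_{L^q(\rho)}\le\exp\int_0^\pi\log\big\|S^{-1}[F(e^{i\theta}\cdot)]\big\|_{L^p(\rho)}\,dP(\theta).
\]
The inequality fails if $\sqrt{p/q}$ is replaced by any larger number.
\end{theorem}

For $q=2$ the left side is $\|F(\sqrt{p/2}\,\cdot)\|$, which should be compared with (\ref{nelson}). Duality gives a sufficient condition as well.

\begin{theorem}\label{dual.thm}
Let $2<r\le\infty$, and let $F$ be entire with $\|F(\sqrt{2/r'}\,\cdot)\|=c<\infty$. Then there is a function $f_\theta(x)$, of norm at most $c$ in $L^r(\frac{d\theta}{2\pi}\times\rho)$, such that
\[
F(z)=\frac1{2\pi}\int_0^{2\pi}Sf_\theta(e^{-i\theta}z)\,d\theta .
\]
\end{theorem}

The corresponding condition in \cite{H}, where no rotations are allowed, has the dilation $\sqrt{r-1}$. The dilation here never exceeds $\sqrt2$, even for $r=\infty$.

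\section{Proofs}

\subsection{Bounds on the rotations of $L^p$ functions}

For $|\tau|<1$ define
\begin{gather*}
g^\tau(\xi)=\Big(\frac2{1-\tau}\Big)^{d/2}\exp\Big(-\pi\frac{1+\tau}{1-\tau}\,\xi^2\Big),\\
V^\tau u(x,y)=\int_{\R^d}u(\xi)\,g^\tau(\xi-x)\,e^{-2\pi iy\cdot\xi}\,d\xi .
\end{gather*}
For $u\in L^2$ and fixed $(x,y)$, the function $V^\tau u(x,y)$ is holomorphic in $\tau$. Plancherel's theorem gives $\|V^0u\|_2=[u]_2$, and for real $\tau$ a Gaussian integral gives
\begin{equation}\label{Vg}
|V^\tau g(x,y)|=\exp\Big(-\pi\Big(\frac{1+\tau}2x^2+\frac{1-\tau}2y^2\Big)\Big).
\end{equation}

Put $x_\theta+iy_\theta=e^{i\theta}(x+iy)$. The fractional Fourier transform conjugates the phase space translation by $(x,y)$ into the translation by $(x_\theta,y_\theta)$ \cite[Ch.~4]{F}. Under (\ref{ground}), the window $g^\tau$ has transform $2^{d/2}e^{-\tau z^2/2}$, so $(g^\tau)_\theta=g^{\tau e^{2i\theta}}$. Now $V^\tau u$ is the inner product of $u$ with a phase space translate of $g^{\bar\tau}$. Hence
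\begin{equation}\label{cov}
|V^{\tau e^{2i\theta}}u(x,y)|=|V^\tau u_\theta(x_\theta,y_\theta)| .
\end{equation}

We write $\|G\|_{r,k}$ for the mixed norm $\big\|\,\|G(x,y)\|_{L^k(dy)}\big\|_{L^r(dx)}$.

\begin{lemma}\label{hy.lem}
Let $1<r<\infty$ and $c_r(\tau)=(r')^{-d/2r'}\|g^\tau\|_r$. For $u\in L^2$ we have
\[
\|V^\tau u\|_{r,r'}\le c_r(\tau)[u]_r\quad\text{if }r\le2,\qquad
\|V^\tau u\|_{r,r'}\ge c_r(\tau)[u]_r\quad\text{if }r\ge2 .
\]
Equality holds when $\tau$ is real and $u=g$. Moreover, for real $\delta$,
\begin{equation}\label{cost}
c_r(\sigma_re^{i\delta})=\Big(\frac{|1-\sigma_re^{i\delta}|}{1-\sigma_r}\Big)^{d\sigma_r/2},\qquad\text{so that }c_r(\sigma_r)=1 .
\end{equation}
\end{lemma}

\textit{Proof}. For fixed $x$, the function $V^\tau u(x,\cdot)$ is the Fourier transform of $h_x=u\,g^\tau(\cdot-x)$. Beckner's inequality gives $[\hat h_x]_{r'}\le[h_x]_r$ if $r\le2$. Applied to the inverse transform, it gives the opposite inequality if $r\ge2$. Equality holds when $h_x$ is a real Gaussian. Now take the $L^r$ norm in $x$ and use $\int\|h_x\|_r^r\,dx=\|u\|_r^r\|g^\tau\|_r^r$. Formula (\ref{cost}) follows from
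\[
\|g^\tau\|_r=2^{d/2}r^{-d/2r}|1-\tau|^{d\sigma_r/2}(1-|\tau|^2)^{-d/2r},
\]
together with $1-\sigma_r=2/r'$ and $1+\sigma_r=2/r$. $\square$

We use the geometric Brascamp-Lieb inequality \cite[Prop.~2.8]{BCCT} in the following form. If $c_j\ge0$, $\sum c_j=2$ and $\sum c_je^{2i\theta_j}=0$, then nonnegative functions $m_j$ on $\R^d$ satisfy
\begin{equation}\label{bl}
\iint\prod_jm_j(x_{\theta_j})^{c_j}\,dx\,dy\le\prod_j\Big(\int m_j\Big)^{c_j}.
\end{equation}
The conditions on the $c_j$ say that the weighted sum of the projections onto the variables $x_{\theta_j}$ is the identity of $\R^{2d}$. All families of functions below are taken to be jointly measurable.

\begin{lemma}\label{bl.lem}
Let $(\Omega,\nu)$ be a probability space, and let $\theta:\Omega\to\R$ satisfy $\int e^{2i\theta}d\nu=0$. If $m_\eta\ge0$ and $\int m_\eta\le1$ for $\eta\in\Omega$, then
\[
\iint\exp\Big(2\int\log m_\eta(x_{\theta(\eta)})\,d\nu(\eta)\Big)dx\,dy\le1 .
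\]
\end{lemma}

\textit{Proof}. The function $\int m_\eta(x_{\theta(\eta)})\,d\nu$ is locally integrable in $(x,y)$. So the inner integral in the statement exists in $[-\infty,\infty)$ almost everywhere.

Take independent samples $\eta_1,\eta_2,\dots$ from $\nu$, and write
\[
\frac1n\sum_{j\le n}e^{2i\theta(\eta_j)}=-\varepsilon_ne^{2i\phi_n},\qquad\varepsilon_n\ge0 .
\]
Apply (\ref{bl}) to $m_{\eta_1},\dots,m_{\eta_n}$, each with weight $2/(n(1+\varepsilon_n))$, and to $g$, with angle $\phi_n$ and weight $2\varepsilon_n/(1+\varepsilon_n)$. By the strong law of large numbers and Fubini's theorem, almost surely $\varepsilon_n\to0$ and the integrands converge for almost every $(x,y)$ to the one in the statement. Fatou's lemma completes the proof. $\square$

\begin{lemma}\label{mixed.lem}
Let $1\le r<2\le Q<\infty$, and let $\omega$ be a probability measure on $[0,\pi)$ with $\int e^{2i\theta}d\omega=\sigma_Q/\sigma_r$. Suppose that $G_\theta\ge0$ and $\|G_\theta\|_{r,r'}\le M_\theta$, where $\log M_\theta$ is $\omega$-integrable. Then
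\[
\Big\|\exp\int\log G_\theta(x_\theta,y_\theta)\,d\omega\Big\|_{Q,Q'}\le\exp\int\log M_\theta\,d\omega .
\]
\end{lemma}

\textit{Proof}. We may assume that $M_\theta=1$. Put
\[
\beta=\sigma_r=\frac1r-\frac1{r'},\qquad\alpha=-\sigma_Q=\frac1{Q'}-\frac1Q\ge0 .
\]
Let $m_\theta(x)=\|G_\theta(x,\cdot)\|_{r'}^r$, and write $G_\theta=H_\theta\,m_\theta(x)^\beta$, with $H_\theta=0$ where $m_\theta=0$. Then $\int m_\theta\le1$ and $\|H_\theta\|_{L^{r'}(\R^{2d})}\le1$.

By duality, it suffices to integrate against a function $K\ge0$ with $\|K\|_{Q',Q}=1$. In the same way, write $K=H_*\,m_*(x)^\alpha$, where $m_*(x)=\|K(x,\cdot)\|_Q^{Q'}$. Then $\int m_*=1$ and $\|H_*\|_Q=1$. We must bound $\iint H_*HW$, where
\[
H=\exp\int\log H_\theta(x_\theta,y_\theta)\,d\omega,\qquad
W=m_*(x)^\alpha\exp\Big(\beta\int\log m_\theta(x_\theta)\,d\omega\Big).
\]
Rotations preserve Lebesgue measure, so Jensen's inequality gives $\|H\|_{r'}\le1$.

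Adjoin to $[0,\pi)$ a point $*$ with angle $0$, and let $\nu=(\alpha\delta_*+\beta\omega)/(\alpha+\beta)$. The hypothesis on $\omega$ says that $\int e^{2i\theta}d\nu=0$. Lemma \ref{bl.lem} therefore gives $\|W\|_{2/(\alpha+\beta)}\le1$. Since
\[
\frac1Q+\frac1{r'}+\frac{\alpha+\beta}2=1,
\]
H\"older's inequality gives $\iint H_*HW\le1$. $\square$

The next two lemmas are needed only for $p\le1$. Let $\gamma_t(x)=t^{-d/2}e^{-\pi x^2/t}$, with $\gamma_0=\delta_0$. The first lemma is the exponential form of hypercontractivity \cite{BE}.

\begin{lemma}\label{exp.lem}
Let $0<\alpha\le\beta<\infty$, $\mu>0$ and $t=(1/\alpha-1/\beta)/\mu$. Whenever $e^L\in L^\alpha(\R^d)$, we have $\|e^{L*\gamma_t}\|_\beta\le C\|e^L\|_\alpha$, where $C$ is the constant that gives equality for $L=-\pi\mu x^2$.
\end{lemma}

\textit{Proof}. Write $L=-\pi\mu x^2+\ell$, and put $v=1/(\beta\mu)$, so that $v+t=1/(\alpha\mu)$. Convolution with $\gamma_t$ changes $x^2$ only by an additive constant. The claim is thus
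\[
\|e^{\ell*\gamma_t}\|_{L^\beta(\gamma_v)}\le\|e^\ell\|_{L^\alpha(\gamma_{v+t})}.
\]
Nelson's theorem \cite{N} states that $\|h*\gamma_t\|_{L^N(\gamma_v)}\le\|h\|_{L^n(\gamma_{v+t})}$ for $n>1$ and $N=1+(n-1)(v+t)/v$. Take $h=e^{\alpha\ell/n}$. By Jensen's inequality, $e^{\alpha(\ell*\gamma_t)/n}\le h*\gamma_t$. This proves the claim with $\alpha N/n$ in place of $\beta$, and $\alpha N/n$ increases to $\beta$ as $n\to\infty$. $\square$

\begin{lemma}\label{noise.lem}
Assume (\ref{range}) and $p\le1$. Define $Q\in[2,\infty)$ by $\sigma_Q=\zeta_0$. Then every $w\in L^2$ satisfies
\[
\|g\|_p\,[w]_q\le\|V^{\zeta_0}w\|_{pQ,pQ'} .
\]
\end{lemma}

\textit{Proof}. We may assume that $w\ne0$ and that the right side is finite. Put
\[
a=\frac1Q=\frac{1+\zeta_0}2,\quad b=\frac1{Q'}=\frac{1-\zeta_0}2,\quad\kappa=\frac ab,\quad t_1=\frac1p-\frac1{qa},\quad t_2=\frac1p-\frac1{q'b}.
\]
Direct calculation gives
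\[
a^2t_1-b^2t_2=\frac{\zeta_0\sigma_p-\sigma_q}2=0,\qquad b-\frac p{q'}=\frac{(1-p)\big(q(1-p)+p\big)}{q(2-p)}\ge0 .
\]
Hence $t_2=\kappa^2t_1\ge0$.

Let $L=\log|V^{\zeta_0}w|$, which is bounded above. From the definition of $V^{\zeta_0}$, the function $e^{\pi\kappa x^2}V^{\zeta_0}w$ is entire in $\kappa x-iy$. Since $t_2=\kappa^2t_1$, the measure $\gamma_{t_1}(x)\gamma_{t_2}(y)\,dx\,dy$ is a rotation-invariant Gaussian in this complex variable. The sub-mean-value inequality gives
\begin{equation}\label{submean}
L\le L*_x\gamma_{t_1}*_y\gamma_{t_2}+d\kappa t_1/2 .
\end{equation}

Put $\Lambda(x)=\log\|e^{L(x,\cdot)}\|_{pQ'}$. Apply H\"older's inequality to the average in $x$, and then Lemma \ref{exp.lem} in $y$ with $(\alpha,\beta,\mu)=(pQ',q',b)$. This gives
\[
\log\|e^{L(x,\cdot)}\|_{q'}\le\Lambda*\gamma_{t_1}(x)+C_1 .
\]
Next apply Lemma \ref{exp.lem} to $\Lambda$ with $(\alpha,\beta,\mu)=(pQ,q,a)$. Together with Lemma \ref{hy.lem}, we obtain
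\[
c_q(\zeta_0)[w]_q\le\|V^{\zeta_0}w\|_{q,q'}\le C_2\|V^{\zeta_0}w\|_{pQ,pQ'},
\]
where $C_2$ does not depend on $w$.

For $w=g$ we have $L=-\pi(ax^2+by^2)$ by (\ref{Vg}), and every step above, including (\ref{submean}), is an equality. Since $[g]_q=1$ and $\|V^{\zeta_0}g\|_{pQ,pQ'}=\|g\|_p$, it follows that $c_q(\zeta_0)/C_2=\|g\|_p$. $\square$

We prove (\ref{gm}) in a form that lets the function vary holomorphically.

\begin{proposition}\label{family.prop}
Assume (\ref{range}). Let $u^\zeta$ be a polynomial in $\zeta$ with coefficients in $L^2(\R^d)$, and put $v_\theta=(u^{e^{2i\theta}})_\theta$. If $\log[v_\theta]_p$ is $P$-integrable, then
\[
[u^{\zeta_0}]_q\le\exp\int\log[v_\theta]_p\,dP .
\]
\end{proposition}

\textit{Proof}. For $0<\sigma<1$, the function $\zeta\mapsto V^{\sigma\zeta}u^\zeta(x,y)$ is holomorphic near the closed unit disc. The logarithm of its modulus is subharmonic, so (\ref{cov}) gives
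\begin{equation}\label{jensen}
\log|V^{\sigma\zeta_0}u^{\zeta_0}(x,y)|\le\int\log|V^\sigma v_\theta(x_\theta,y_\theta)|\,dP .
\end{equation}
Note also that $\int e^{2i\theta}dP=\zeta_0$.

Suppose first that $1<p<2$. Take $\sigma=\sigma_p$, so that $\sigma\zeta_0=\sigma_q$. By Lemma \ref{hy.lem},
\[
[u^{\zeta_0}]_q\le\|V^{\sigma_q}u^{\zeta_0}\|_{q,q'},\qquad\|V^{\sigma_p}v_\theta\|_{p,p'}\le[v_\theta]_p .
\]
The result now follows from (\ref{jensen}) and Lemma \ref{mixed.lem}, with $r=p$, $Q=q$ and $\omega=P$.

Now suppose that $p\le1$, and let $\sigma\to1$. The windows $g^\sigma$ form an approximate identity, with $\|g^\sigma\|_1=(2/(1+\sigma))^{d/2}$. So for each $y$ and $\theta$, the functions $|V^\sigma v_\theta(\cdot,y)|$ converge to $|v_\theta|$ in $L^2(\R^d)$, with norms bounded uniformly in $y$, $\theta$ and $\sigma$. By dominated convergence,
\[
|V^\sigma v_\theta(x_\theta,y_\theta)|\to|v_\theta(x_\theta)|\quad\text{in }L^2(B\times[0,\pi),\,dx\,dy\,dP)
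\]
for every ball $B$ centered at the origin. Along a subsequence, the convergence holds in $L^2(P)$ for almost every $(x,y)$. On the right side of (\ref{jensen}), replace $\log$ by the larger Lipschitz function $\log(\varepsilon+\cdot)$. Letting $\sigma\to1$ and then $\varepsilon\to0$, we find that almost everywhere
\[
\log|V^{\zeta_0}u^{\zeta_0}(x,y)|\le\int\log|v_\theta(x_\theta)|\,dP .
\]
Apply Lemma \ref{mixed.lem} with $r=1$, $\sigma_Q=\zeta_0$ and $G_\theta(x,y)=|v_\theta(x)|^p$. This gives
\[
\|V^{\zeta_0}u^{\zeta_0}\|_{pQ,pQ'}\le\exp\int\log\|v_\theta\|_p\,dP,
\]
and Lemma \ref{noise.lem} completes the proof. $\square$

\textit{Proof of Theorem \ref{gm.thm}}. The map $\theta\mapsto u_\theta$ is continuous in $L^2$. By Fatou's lemma, the positive periodic function $[u_\theta]_p$ is lower semicontinuous, and hence is bounded away from zero. So either the integral in (\ref{gm}) is $+\infty$, or Proposition \ref{family.prop} applies with $u^\zeta=u$. This proves (\ref{gm}). If $u$ is a coherent state, all the functions $|u_\theta|$ are translates of one multiple of $g$, and equality holds.

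Suppose that $p>1$ and that equality holds with a finite right side. Then $\|V^{\sigma_p}u_\theta\|_{p,p'}=[u_\theta]_p$ for almost every $\theta$, since otherwise we could decrease $M_\theta$ in Lemma \ref{mixed.lem}. For such $\theta$ and almost every $x$, the function $u_\theta\,g^{\sigma_p}(\cdot-x)$ is extremal for Beckner's inequality.

By Lieb's theorem \cite{L1}, the extremizers for $1<p<2$ are the functions $e^{-x\cdot Ax+b\cdot x+c}$ with $A$ real and positive definite. The window is real, so $u_\theta$ is a Gaussian whose quadratic form is real. Let $F$ be the transform associated to $u$. Then $F$ is the exponential of a quadratic polynomial, and the quadratic part of $\log F(e^{i\theta}z)$ has real coefficients for almost every $\theta$. That part must therefore vanish, and $u$ is a coherent state.

Finally, suppose that (\ref{gm}) holds with a probability measure $\omega$ in place of $P$. Let $H_{2n}=S^{-1}(z_1^{2n})$ with $n\ge1$, and take $u=(1+\varepsilon H_{2n}(2\sqrt\pi x))g$ with $\varepsilon\in\C$. The mean of $H_{2n}(\sqrt{2/r}\,x)$ under $\rho$ is $(2n-1)!!\,\sigma_r^n$. Thus for every $r>0$, uniformly in $\theta$,
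\[
\log[u_\theta]_r=(2n-1)!!\,\sigma_r^n\operatorname{Re}(\varepsilon e^{2in\theta})+O(|\varepsilon|^2).
\]
Since the argument of $\varepsilon$ is arbitrary, the first-order terms on the two sides of (\ref{gm}) must agree. Hence $\int e^{2in\theta}d\omega=\zeta_0^n$ for every $n\ge1$, and $\omega=P$. $\square$

\textit{Proof of Corollary \ref{hardy.cor}}. The hypothesis gives $[u_\theta]_p\le C(\theta)a(\theta)^{-d/2p}$. If $u\ne0$, then Theorem \ref{gm.thm} with $q=2$ gives
\[
\pi\log[u]_2\le\int_0^\pi\log C\,d\theta-\frac d{2p}\int_0^\pi\log a\,d\theta .
\]
The right side tends to $-\infty$ as $p\to0$, which is a contradiction. $\square$

\subsection{Sharp Strichartz inequalities}

We begin with a transport inequality on the circle.

\begin{lemma}\label{transport.lem}
Let $d\omega=\lambda\,d\theta/\pi$ be a probability measure on $[0,\pi)$, with $\lambda$ bounded and $\int e^{2i\theta}d\omega=0$. Then there is a continuous real function $h$ such that $\theta\mapsto e^{i(2\theta+h(\theta))}$ carries $\omega$ to the uniform measure on the circle, and
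\[
\int h^2\,d\omega\le\int\log\lambda\,d\omega .
\]
\end{lemma}

\textit{Proof}. Let $h$ be the $\pi$-periodic function of mean zero with $h'=2(\lambda-1)$. The derivative of $2\theta+h$ is $2\lambda$, which gives the first assertion. Put $\lambda_n=\int e^{-2in\theta}d\omega$, so that $\lambda_1=0$. Since $h^2h'$ has mean zero, Parseval's identity gives
\[
\int h^2\,d\omega=\int_0^\pi h^2\,\frac{d\theta}\pi=2\sum_{n\ge2}\frac{|\lambda_n|^2}{n^2}\le\sum_{n\ge1}\frac{|\lambda_n|^2}n .
\]
The Lebedev-Milin inequality \cite[Sect.~5.1]{D} states that
\[
\log\int_0^\pi e^\varphi\,\frac{d\theta}\pi\le\sum_{n\ge1}n|\varphi_n|^2\qquad\text{for }\varphi=2\operatorname{Re}\sum_{n=1}^N\varphi_ne^{2in\theta}.
\]
Take $\varphi_n=\lambda_n/n$ for $n\le N$. By Jensen's inequality,
\[
\int\log\lambda\,d\omega\ge\int\varphi\,d\omega-\log\int_0^\pi e^\varphi\,\frac{d\theta}\pi\ge\sum_{n=1}^N\frac{|\lambda_n|^2}n .
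\]
Now let $N\to\infty$. $\square$

\textit{Proof of Theorem \ref{strich.thm}}. Put $\sigma=\sigma_p$, so that $0<\sigma\le1/3$ and $s=-4/(d\sigma)$. Normalize $[u]_2=1$, and let
\[
a(\theta)=[u_\theta]_p^s,\qquad\bar a=\int_0^\pi a(\theta)\,\frac{d\theta}\pi .
\]
The function $a$ is bounded, because $[u_\theta]_p$ is bounded away from zero. By (\ref{lens}),
\[
\|e^{it\Delta}u\|_p^s=\cos^2\theta\,\|u_\theta\|_p^s,\qquad|dt|=\frac{d\theta}{4\pi\cos^2\theta}.
\]
It follows that
\[
\int_\R\|e^{it\Delta}u\|_p^s\,dt=\frac14\,p^{2/(2-p)}\,\bar a=\frac12\Big(\frac p2\Big)^{2/(2-p)}\|u\|_2^s\;\bar a .
\]
We must show that $\bar a\le1$, and we may assume that $\bar a>0$. Put $\lambda=a/\bar a$ and $d\omega=\lambda\,d\theta/\pi$.

We first use the symmetries of the problem to center $\omega$. Replacing $u$ by $c^{d/2}(e^{it_0\Delta}u)(c\,\cdot)$ preserves $[u]_2$. It pushes the measure $\|e^{it\Delta}u\|_p^s\,dt$ forward by $t\mapsto(t-t_0)/c^2$, and so it also preserves $\bar a$. In the variable
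\[
e^{2i\theta}=\frac{1-4\pi it}{1+4\pi it},
\]
these affine maps give all automorphisms of the disc, up to a final rotation. Every probability measure on the circle without atoms is carried by some automorphism to a measure with mean zero \cite{DE}. We may therefore assume that $\int e^{2i\theta}d\omega=0$.

Let $h$ be given by Lemma \ref{transport.lem}. Subharmonicity on the disc $|\tau|\le\sigma$, followed by (\ref{cov}), gives
\begin{align*}
\log|V^0u(x,y)|&\le\int\log\big|V^{\sigma e^{i(2\theta+h(\theta))}}u(x,y)\big|\,d\omega\\
&=\int\log\big|V^{\sigma e^{ih(\theta)}}u_\theta(x_\theta,y_\theta)\big|\,d\omega .
\end{align*}
Apply Lemma \ref{mixed.lem} with $r=p$, $Q=2$ and $M_\theta=c_p(\sigma e^{ih(\theta)})[u_\theta]_p$. This choice is permitted by Lemma \ref{hy.lem}, and $\log M_\theta$ is $\omega$-integrable because $\lambda\log\lambda$ is bounded. Since $\|V^0u\|_2=1$, we obtain $\int\log M_\theta\,d\omega\ge0$. Multiplying by $-s$ and using (\ref{cost}), we get
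\[
\int\log a\,d\omega\le\int\log\frac{|1-\sigma e^{ih}|^2}{(1-\sigma)^2}\,d\omega\le\frac\sigma{(1-\sigma)^2}\int h^2\,d\omega .
\]
The last step uses $|1-\sigma e^{ih}|^2\le(1-\sigma)^2+\sigma h^2$.

Put $D=\int\log\lambda\,d\omega\ge0$. The left side above equals $\log\bar a+D$. The right side is at most $3D/4$, by Lemma \ref{transport.lem} and $\sigma\le1/3$. Therefore
\[
\log\bar a\le-D/4\le0 .
\]

If $\bar a=1$, then $D=0$, so $[u_\theta]_p=[u]_2$ for almost every $\theta$. This is a case of equality in Theorem \ref{gm.thm}, and the centered function is a coherent state. Conversely, coherent states have $\bar a=1$. Their images under time translations and dilations are exactly the Gaussians in the statement. $\square$

\subsection{Dimension-independent bounds for Gaussian measure}

\textit{Proof of Theorem \ref{gauss.thm}}. For a polynomial $H$, let $u_H$ be the function (\ref{ground}) with $f=S^{-1}H$. We use the identity
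\[
e^{c\Delta/2}[H(\mu\,\cdot)]=(e^{c\mu^2\Delta/2}H)(\mu\,\cdot).
\]
Together with a change of variable, it shows that for every $r>0$,
\begin{equation}\label{dict}
[u_H]_r=\big\|(S^{-1}H)(\sqrt{2/r}\,\cdot)\big\|_{L^r(\rho)}=\big\|S^{-1}\big[(e^{\sigma_r\Delta/2}H)(\sqrt{2/r}\,\cdot)\big]\big\|_{L^r(\rho)} .
\end{equation}
Put $E=F(\sqrt{p/2}\,\cdot)$ and $H^\zeta=e^{-\sigma_p\zeta\Delta/2}E$. Then $u^\zeta=u_{H^\zeta}$ is a polynomial in $\zeta$. At $\zeta=e^{2i\theta}$ we have $H^\zeta(e^{i\theta}\cdot)=e^{-\sigma_p\Delta/2}[E(e^{i\theta}\cdot)]$, while $H^{\zeta_0}=e^{-\sigma_q\Delta/2}E$. In the notation of Proposition \ref{family.prop}, formula (\ref{dict}) gives
\[
[v_\theta]_p=\big\|S^{-1}[F(e^{i\theta}\cdot)]\big\|_{L^p(\rho)},\qquad
[u^{\zeta_0}]_q=\big\|S^{-1}[F(\sqrt{p/q}\,\cdot)]\big\|_{L^q(\rho)} .
\]
The first of these is positive and continuous in $\theta$, so the proposition applies and proves the inequality.

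For sharpness take $F=e^{z_1}$. Then $S^{-1}[F(\mu\,\cdot)]=e^{\mu x_1-\mu^2/2}$, and the logarithm of its $L^r(\rho)$ norm is
\[
\tfrac12\big((r-1)(\operatorname{Re}\mu)^2+(\operatorname{Im}\mu)^2\big).
\]
The right side of the inequality is thus $e^{p/2q'}$. With a dilation $R$, the left side is $e^{(q-1)R^2/2}$, which is larger if $R^2>p/q$. The Hermite series of these exponentials converge in every $L^r(\rho)$ with $r<\infty$, uniformly for bounded $\mu$. So the inequality also fails for a Taylor polynomial of $F$. $\square$

\textit{Proof of Theorem \ref{dual.thm}}. Let $p=r'\in[1,2)$. For a polynomial $G$, put $\Psi_G(\theta,x)=S^{-1}[G(e^{i\theta}\cdot)](x)$. The Cauchy-Schwarz inequality, Theorem \ref{gauss.thm} with $q=2$, and Jensen's inequality give
\[
|\langle G,F\rangle|\le c\,\|G(\sqrt{p/2}\,\cdot)\|\le c\,\|\Psi_G\|_{L^p(\frac{d\theta}{2\pi}\times\rho)},
\]
where the inner product is that of $\|\cdot\|$. By the Hahn-Banach theorem, there is an $f$ of norm at most $c$ in $L^r$ such that
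\[
\langle G,F\rangle=\frac1{2\pi}\iint\Psi_G\,\bar f\,\rho\,dx\,d\theta
\]
for every polynomial $G$. Taking $G$ to be a monomial shows that the two sides of the asserted identity have the same Taylor coefficients. $\square$

\section{A primer on the phase space picture}

This section describes the geometry behind the proofs and the limits of the method.

\subsection{The disc of windows}

Let $F$ be the Segal-Bargmann transform associated to $u$. Then
\[
|V^0u(x,y)|=|F(\sqrt\pi(x-iy))|\,e^{-\pi(x^2+y^2)/2}.
\]
For general $\tau$, the function $V^\tau u$ is $e^{-\tau\Delta/2}F$, up to a Gaussian factor and a linear change of variable. These are the complex-time transforms of \cite{DHK}. As $\tau$ approaches $e^{2i\theta}$, the window becomes infinitely narrow in the direction $x_\theta$, and $|V^\tau u|$ approaches $|u_\theta(x_\theta)|$. The disc thus joins the Segal-Bargmann transform, at its center, to all the fractional Fourier transforms, on its boundary.

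After rescaling, the transform adapted to $L^p$ in \cite{H} is the one with $\tau=-\sigma_p$. We use the opposite point $\tau=\sigma_p$. By (\ref{Vg}), this is the window for which
\[
|V^\tau g|=e^{-\pi(x^2/p+y^2/p')} .
\]
The $L^p$ norm in $x$ and the $L^{p'}$ norm in $y$ then both weight phase space by the rotation-invariant Gaussian $e^{-\pi(x^2+y^2)}$. This is why all directions can be combined with no loss in the constant.

\subsection{What remains open}

The restriction $p\ge3/2$ in Theorem \ref{strich.thm} enters only through the size of $\sigma/(1-\sigma)^2$, which measures the cost of using a window in the wrong direction. The same proof works whenever this number is less than $1$, that is, for $p>1+1/\sqrt5$. We do not know whether (\ref{strich}) holds for all $0<p<2$.

For $p>2$ one needs upper bounds on the boundary of the disc, while subharmonicity supplies lower bounds there. The conjectured cases of (\ref{strich}) with $p>2$ therefore seem to need a further idea.

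\end{document}
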